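\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Bad}{\mathcal{B}}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{maintheorem}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{maincorollary}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}

\title[Index estimates for embedded CMC hypersurfaces]{Index estimates for embedded hypersurfaces with constant mean curvature in arbitrary dimension}
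\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the index of a closed embedded CMC hypersurface bounding a region in a closed Riemannian manifold is bounded below by a linear function of its first Betti number. This holds in every dimension and for every non-zero mean curvature. The constant depends only on the ambient manifold and on a positive lower bound for the mean curvature. In ambient dimension at most six, the index also controls linearly the total curvature and all the Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

Among closed hypersurfaces enclosing a given volume, the critical points of area are those of constant mean curvature (CMC). The index of such a hypersurface counts the independent volume-preserving variations that decrease area to second order. One expects complicated topology to force large index, at a linear rate.

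For minimal hypersurfaces in special ambient spaces, linear estimates were obtained by Ros \cite{Ros}, Savo \cite{Savo} and Ambrozio--Carlotto--Sharp \cite{ACS}, who built test functions out of harmonic $1$-forms. Cavalcante--de Oliveira \cite{CdO} treated CMC surfaces in $\R^3$ and $S^3$. Aiex--Hong \cite{AH} proved that a closed two-sided immersed CMC surface of genus $g$ in $M^3\subset\R^d$ has index at least $g/d$, provided that an integral inequality involving the second fundamental form of $M$ holds. In a general closed $3$-manifold this applies when the mean curvature is large. Their argument uses the Hodge star on $1$-forms, and they point out that it does not readily extend to higher dimensions.

Later work relaxes these two restrictions, at a price. For embedded separating surfaces with any given $H>0$, Bourni--Sharp--Tinaglia \cite{BST} bound the genus and the area in terms of the index, without a rate; see also Saturnino \cite{Sat}. In ambient dimension at most seven, Song \cite{Song} (for minimal hypersurfaces) and Aiex--McCurdy--Minter \cite{AMM} (for prescribed mean curvature) bound the Betti numbers linearly by the index, with a constant that depends on an upper bound for the area. Caniato \cite{Can} recently bounded the genus of a minimal surface linearly by its index plus its area, by a two-dimensional method. In the noncompact setting, Niu \cite{Niu} showed that properly embedded CMC hypersurfaces of finite index in Euclidean space are minimal.

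For embedded boundaries we remove both restrictions of \cite{AH}. We assume nothing about the area, the area ratios or the ambient curvature.

\begin{maintheorem}{\ref{main}}
Let $M^{n+1}$ be a closed Riemannian manifold, $n\ge2$, and let $H_0>0$. There is $C=C(M,H_0)$ with the following property. If a closed embedded hypersurface $\Sigma$ bounds an open subset of $M$ and has constant mean curvature $H\ge H_0$ with respect to the inner normal, then
\[b_1(\Sigma)+H^n|\Sigma|\le C\,(1+\Index(\Sigma)).\]
\end{maintheorem}

In low dimensions the index controls much more.

\begin{maincorollary}{\ref{total}}
In the setting of Theorem \ref{main}, let $n\le5$. Then, for every field $\mathbb F$,
\[\sum_{i=0}^n b_i(\Sigma;\mathbb F)+\int_\Sigma|A|^n\le C\,(1+\Index(\Sigma)).\]
For $3\le n\le5$ one also has $1+\Index(\Sigma)\le C\int_\Sigma|A|^n$.
\end{maincorollary}

For connected $\Sigma$, the assumption that it bounds is automatic when $H$ is large, and for all $H\ne0$ when $\Ric_M\ge0$ (Corollary \ref{nosep}). Examples in Section 4 show that the theorem fails for $H=0$, and for immersions with small $H$. Our constant is not explicit, so \cite{AH} remains sharper for surfaces with large $H$. Whether the estimate holds for \emph{immersed} hypersurfaces with large $H$ and $n\ge3$ is not decided here.

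We do not use harmonic forms as test functions. For $n\ge3$ we prove instead that for each $\theta<1$, after a normalization of scale,
\[\theta|A|^2\le-\Delta+W\qquad\text{for some }W\ge0\text{ with }\int_\Sigma W^{n/2}\le C(1+\Index(\Sigma)).\]
Bochner's formula, whose use on stable hypersurfaces goes back to Palmer \cite{Pal}, and the Cwikel--Lieb--Rozenblum inequality then bound $b_1$. As in \cite{Song}, we cover $\Sigma$ by stable balls and long annuli. The difficulty is that a ball may contain arbitrarily many sheets. Where it does, we show that the inscribed radius is an approximate supersolution of the Jacobi operator. This rests on a variant of the two-point computation of Andrews \cite{And}, Brendle \cite{Br1,Br2} and Andrews--Li \cite{AL}. The resulting errors are controlled by a weighted form of the Schoen--Simon--Yau estimate \cite{SSY}. For $n=2$ we also use a spectral inequality from \cite{Can}.

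Section 2 fixes notation and recalls standard facts. Section 3 proves the main theorem, and Section 4 contains the corollaries and examples.

\section{Preliminaries}

Throughout, $M^{n+1}$ is closed and connected, and $\Sigma=\partial\Omega$ is smooth, closed and embedded, but possibly disconnected. We write $N$ for the inner unit normal, $A$ for the second fundamental form with respect to $N$, and $H=\tr A\ge H_0$. Integrals are over $\Sigma$ unless indicated, and $\|\cdot\|$ is the $L^2$ norm. The second variation of area is
\[Q(u)=\int|\nabla u|^2-(|A|^2+\Ric_M(N,N))u^2,\]
and $\Index(\Sigma)$ is the index of $Q$ on functions with $\int u=0$. Put $I=1+\Index(\Sigma)$. The index of $Q$ on all functions is at most $I$. We write $V\le-\Delta+U$ if $\int Vu^2\le\int|\nabla u|^2+Uu^2$ for all $u\in W^{1,2}(\Sigma)$.

Fix an isometric embedding $M\subset\R^d$, with second fundamental form $\II$, and dilate it by $\lambda=\max\{1,H\}$. This multiplies the area by $\lambda^n$ and leaves the index and $\int|A|^n$ unchanged. \emph{From now on we work in the dilated picture}, where $\min\{1,H_0\}\le H\le1$. Constants $C,c>0$ depend only on the original $M$, on $H_0$, and on the parameter $\theta$ when there is one. Balls $B(x,r)$ are open balls of $\R^d$.

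Uniformly in $\lambda$, the tensors $\II$ and $\nabla\II$ are bounded, and
\begin{equation}\label{reach}
|\langle\xi,y-x\rangle|\le C|\xi||y-x|^2,\qquad|\langle\xi,v\rangle|\le C|\xi||v||y-x|
\end{equation}
for $x,y\in M$, $\xi\perp T_xM$ and $v\in T_yM$. The mean curvature of $\Sigma$ in $\R^d$ is bounded, so the monotonicity formula gives
\begin{equation}\label{mono}
|\Sigma\cap B(x,1/4)|\ge c\qquad(x\in\Sigma).
\end{equation}

Put $a=|A|$. Since $a\ge H/\sqrt n\ge c$, this function is smooth. Each principal curvature satisfies $\lambda_i^2\le\frac{n-1}na^2+Ca$, so the Gauss equation gives
\begin{equation}\label{ricci}
\Ric_\Sigma\ge-\vartheta a^2-C,\qquad\vartheta=1-\tfrac1{2n}.
\end{equation}
By the Codazzi equation, $\nabla A$ is symmetric and trace-free up to a bounded error. Simons' identity and the refined Kato inequality \cite{SSY}, the latter applied to the trace-free part of $A$, therefore give
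\[\tfrac12\Delta a^2\ge|\nabla A|^2-a^4-Ca^3,\qquad\big(1+\tfrac2n\big)|\nabla a|^2\le\Big(1-\frac{H^2}{na^2}\Big)(|\nabla A|+C)^2.\]
Consequently, for every $\varepsilon>0$,
\begin{gather}
a\Delta a\ge c|\nabla A|^2-a^4-Ca^3,\label{sim1}\\
a\Delta a\ge(\tfrac2n-\varepsilon)|\nabla a|^2-a^4-C_\varepsilon a^3,\label{sim2}\\
\Delta\log a\ge-Ca^2\quad\text{if }n=2.\label{sim3}
\end{gather}

For $n\ge3$, the Michael--Simon inequality \cite{MS} gives $\|u\|^2_{L^{2n/(n-2)}}\le C\int|\nabla u|^2+u^2$. This Sobolev inequality implies the Cwikel--Lieb--Rozenblum bound (see \cite{LY} for functions and \cite{BB} for bundles). It says that if $W\ge0$ is bounded and $E$ is a vector space of functions, or of $1$-forms, then
\begin{equation}\label{clr}
\int|\nabla\omega|^2+|\omega|^2\le\int W|\omega|^2\ \text{ for all }\omega\in E\quad\Longrightarrow\quad\dim E\le C\int W^{n/2}.
\end{equation}

Next we fix a scale at which $\Sigma$ is stable. Call an open set $O\subset\R^d$ \emph{unstable} if $Q(u)<0$ for some $u\in C_c^\infty(\Sigma\cap O)$, and \emph{stable} otherwise. There are at most $I$ disjoint unstable sets.

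Select unstable balls with centres off $\Sigma$ one at a time. Each must be disjoint from the earlier ones and have radius at most twice the infimum of the radii available at that step. The process stops after at most $I$ steps. Let $P_1$ be the set of centres. Every unstable ball $B(x,\rho)$ meets a selected ball of radius at most $2\rho$. Hence $B(x,\dist(x,P_1)/3)$ is stable for every $x$.

Let $P_2$ be a maximal $\frac12$-separated subset of $\Sigma$, with its points moved slightly off $\Sigma$. Define
\[P=P_1\cup P_2,\qquad s=\dist(\cdot,P),\qquad m=|P|+I.\]
Then $0<s<1$ on $\Sigma$. We call $B_x=B(x,s(x)/2)$, $x\in\Sigma$, a \emph{Whitney ball}. There is a cover of $\Sigma$ by Whitney balls $B_{x_j}$ with bounded overlap, and a partition of unity $\sum\varphi_j^2=1$ with $\varphi_j$ supported in $B(x_j,s(x_j)/3)$ and $\sum|\nabla\varphi_j|^2\le Cs^{-2}$. Summing $Q(\varphi_ju)\ge0$ gives
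\begin{equation}\label{local}
a^2\le-\Delta+C_1s^{-2}.
\end{equation}
In the same way, if $P_1\neq\emptyset$ and $s_1=\dist(\cdot,P_1)$, then
\begin{equation}\label{local1}
a^2+\Ric_M(N,N)\le-\Delta+Cs_1^{-2}.
\end{equation}

For a function $f\ge0$ on $\Sigma$ we measure the number of sheets that it occupies by
\[\|f\|_*=\sup_{x\in\Sigma}s(x)^{-n}\int_{\Sigma\cap B_x}f.\]
If $w\ge0$ is a function on $\R^d$ with $\sup w\le C\inf w$ on each Whitney ball, the cover above shows that
\begin{equation}\label{sum}
\int_\Sigma fw\le C\|f\|_*\int_{\{s<2\}\subset\R^d}s^{n-d}w\,dy.
\end{equation}

\section{Main results}

\subsection*{The inscribed radius}
For $x\in\Sigma$ define
\[k(x)=\sup\Big\{\frac{2\langle N(x),y-x\rangle}{|y-x|^2}:y\in M\setminus\Omega,\ y\ne x\Big\}.\]
Let $\lambda_{\max}>0$ be the largest principal curvature. Writing $M\setminus\Omega$ locally as a subgraph, one sees that the upper limit of this quotient as $y\to x$ is $\lambda_{\max}(x)$, uniformly in $x$. Thus $k$ is continuous and $k\ge\lambda_{\max}$. On the open set $\{k>a\}$ the supremum is attained, at points that stay locally away from $x$. There $k$ is locally the maximum of a compact family of smooth functions, so it is locally Lipschitz and semiconvex.

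\begin{lemma}\label{volume}
If $K\ge1$ and $K\rho\ge1$, the part of $\{k\le K\}$ inside a ball of radius $\rho$ has area at most $C(K\rho)^{d-n}\rho^n$.
\end{lemma}

\begin{proof}
Let $k(x)\le K$. Since $H>0$, we have $a(x)\le CK$. Consider $\xi=\tau N(x)+\xi'$ with $\xi'\perp T_xM$ and $0\le\tau,|\xi'|\le c/K$. By \eqref{reach}, $2\langle\xi,y-x\rangle<|y-x|^2$ for all $y\in\Sigma\setminus\{x\}$. So $x$ is the unique point of $\Sigma$ nearest to $x+\xi$. The map $(x,\xi)\mapsto x+\xi$ is therefore injective, and its Jacobian is at least $\frac12$ if $c$ is small. Its image lies in a ball of radius $2\rho$, and comparing volumes proves the lemma.
\end{proof}

The case $\sigma=0$ of the next lemma is essentially the inequality of \cite{AL,Br2}. The choice $\sigma=1$ reverses the sign of the term $a^2$.

\begin{lemma}\label{twopoint}
Let $\sigma\in\{0,1\}$ and $B=\mathrm{Id}+2\sigma A/k$. If $\delta>0$ is small enough, then almost everywhere on $\{a<\delta k\}$,
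\[\tr(B^2\nabla^2\log k)\ge(1-C\delta)|\nabla\log k|^2+(2\sigma-1-C\delta)a^2+\tfrac12Hk-C\sigma k^{-2}|\nabla A|^2,\]
where $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
Let $x$ be a point of this set where $k$ is twice differentiable, and let $y$ realize the supremum. The function
\[Z(x',y')=\langle N(x'),y'-x'\rangle-\tfrac12k(x')|y'-x'|^2\]
is non-positive on $\Sigma\times(M\setminus\Omega)$ and vanishes at $(x,y)$. Let $e_i$ be a principal frame at $x$, with principal curvatures $\lambda_i$. Put
\begin{gather*}
w=y-x,\quad\ell=|w|,\quad e=w/\ell,\quad p_i=\langle e,e_i\rangle,\quad q=\langle e,N\rangle=k\ell/2,\\
\gamma_i=2\sigma\lambda_i/k=O(\delta),\qquad\beta_i=1+\gamma_i.
\end{gather*}
We have $\ell\le2/k\le C\delta$, and $|p|^2+q^2=1-O(\ell^2)$ by \eqref{reach}. Note that $O(k\ell^2)=O(\ell)$.

Let $R$ be the reflection of $\R^d$ in $e^\perp$. The gradient of $Z$ in $y'$ is the unit vector $\nu=N-kw=RN$. By \eqref{reach}, the components of $N$, $e$ and $e_i$ normal to $T_yM$ are $O(\ell)$, hence so is that of $\nu$. Since $y$ maximizes $Z(x,\cdot)$ on $M\setminus\Omega$, it follows that $y\in\Sigma$ and that the projection of $\nu$ to $T_yM$ is a \emph{positive} multiple of $N(y)$. The multiple is $1+O(\ell^2)$. As $Re_i\perp\nu$, we get $\langle Re_i,N(y)\rangle=O(\ell^2)$. So $T_y\Sigma$ has an orthonormal basis
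\[v_i=e_i-2p_ie+n_i+O(\ell^2),\qquad n_i\perp T_yM,\quad|n_i|=O(\ell).\]

At $x$ we have $D_{e_i}N=-\lambda_ie_i+\II(e_i,N)$. The first derivative of $Z$ in $x'$ vanishes, which gives
\begin{equation}\label{first}
\nabla_ik=2(k-\lambda_i)p_i/\ell+O(1).
\end{equation}
Differentiating $N$ once more,
\[\nabla^2N(e_i,e_i)=-\sum_j(\nabla_iA_{ij})e_j-\lambda_i^2N+O(1)+E_i,\]
where $E_i\perp T_xM$ and $|E_i|\le Ca$. Moreover $\sum_i\nabla_iA_{ij}=O(1)$.

For each $i$, move $x$ and $y$ along the geodesics of $\Sigma$ with velocities $\beta_ie_i$ and $v_i$, and denote derivatives by primes. Then $w'=-2p_ie-\gamma_ie_i+n_i+O(\ell^2)$. Summing $Z''\le0$ over $i$,
\[\frac{\ell^2}2\tr(B^2\nabla^2k)\ge\sum_i\Big(\langle N'',w\rangle+2\langle N',w'\rangle+\langle\nu,w''\rangle-k|w'|^2-2k'\langle w,w'\rangle\Big).\]
By \eqref{reach} and \eqref{first}, the five sums are, up to errors $O(\ell)$,
\begin{align*}
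\sum\langle N'',w\rangle&=-q\ell\sum\beta_i^2\lambda_i^2+O(\sigma\delta|\nabla A||p|\ell),\\
2\sum\langle N',w'\rangle&=2\sum\beta_i\lambda_i(2p_i^2+\gamma_i),\\
\sum\langle\nu,w''\rangle&=H-(1-2q^2)\sum\beta_i^2\lambda_i,\\
-k\sum|w'|^2&=-k\sum(4\beta_ip_i^2+\gamma_i^2),\\
-2\sum k'\langle w,w'\rangle&=4\sum\beta_i(2+\gamma_i)(k-\lambda_i)p_i^2.
\end{align*}
Up to the displayed error and $O(\delta k|p|^2+\delta a^2/k+\ell)$, their total is
\[4k|p|^2+2q^2H+\big(-2q^2+4\sigma-4\sigma(1-2q^2)-4\sigma^2\big)\frac{a^2}k.\]
Now use $\sigma^2=\sigma$ and $a^2/k=q^2a^2/k+O(\delta^2k|p|^2+\ell)$, and divide by $k\ell^2/2=2q^2/k$. We obtain
\[\frac{\tr(B^2\nabla^2k)}k\ge(8-C\delta)\frac{|p|^2}{\ell^2}+Hk+(2\sigma-1-C\delta)a^2-C\sigma\delta\frac{|\nabla A||p|}{k\ell}-\frac C{k\ell}.\]
Since $|p|+q\ge\frac12$, the last term is at most $\delta|p|^2/\ell^2+C$ in absolute value. The previous one is at most $C\delta(|p|^2/\ell^2+\sigma k^{-2}|\nabla A|^2)$. By \eqref{first},
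\[|\nabla\log k|^2=(4+O(\delta))|p|^2/\ell^2+O(1).\]
Finally subtract $|B\nabla\log k|^2$. The remaining constants are absorbed by $Hk/2$, because $k\ge c/\delta$.
\end{proof}

\subsection*{The many-sheeted region}
The errors in Lemma \ref{twopoint} will be controlled by
\[\mathcal R(u)=\int s^2(|\nabla A|^2+a^4)u^2.\]

\begin{lemma}\label{rellich}
For $u\in W^{2,2}(\Sigma)$ we have $\mathcal R(u)\le C\big(\|s\Delta u\|^2+\|\nabla u\|^2+\|au\|^2\big)$.
\end{lemma}

\begin{proof}
Put $v=su$ and apply \eqref{local} to $av$. Since $\int|\nabla(av)|^2=\int a^2|\nabla v|^2-v^2a\Delta a$, inequality \eqref{sim1} gives
\[\int|\nabla A|^2v^2\le C\int a^2|\nabla v|^2+s^{-2}a^2v^2+a^3v^2.\]
Using \eqref{local} again, together with $|\nabla(av)|^2\le2|\nabla A|^2v^2+2a^2|\nabla v|^2$, we get the same bound for $\int a^4v^2$. We absorb the term $a^3v^2$ by Young's inequality and find
\[\mathcal R(u)\le C\int a^2s^2|\nabla u|^2+a^2u^2.\]
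The $1$-form $X=s\,du$ satisfies $|dX|\le|\nabla u|$ and $|\dv X|\le s|\Delta u|+|\nabla u|$. By \eqref{local}, Kato's inequality, Bochner's formula and \eqref{ricci},
\[\int a^2|X|^2\le\int|\nabla X|^2+C_1\|\nabla u\|^2\le\vartheta\int a^2|X|^2+C\big(\|s\Delta u\|^2+\|\nabla u\|^2\big).\]
As $\vartheta<1$, the lemma follows.
\end{proof}

The next proposition replaces the error $s^{-2}$ in \eqref{local}, which is present on all sheets, by an error that occupies boundedly many.

\begin{proposition}\label{sheets}
For each $\theta\in(0,1)$ there is a closed set $S\subset\Sigma$ with $\|1_S\|_*\le C$ such that
\[\theta a^2\le-\Delta+C_0s^{-2}1_S.\]
Here $C$ and $C_0$ depend only on $M$, $H_0$ and $\theta$.
\end{proposition}

\begin{proof}
We take $S=\{sk\le L\}$, with $L\ge1$ to be chosen. Lemma \ref{volume} bounds $\|1_S\|_*$ in terms of $L$. Put $\theta'=(1+\theta)/2$ and $a_T=\min\{a,T/s\}$ for $T\ge1$.

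\emph{Step 1. For every large $T$ there are $L$ and $C_0$ with $\theta'a_T^2\le-\Delta+C_0s^{-2}1_S$.}

Let $\psi=\log k$ and take $\sigma=1$ in Lemma \ref{twopoint}. The singular part of $\nabla^2\psi$ is non-negative, and $|\dv B^2|\le C(k^{-1}|\nabla A|+\delta|\nabla\psi|)$. Hence, in the sense of distributions on $\{a<\delta k\}$,
\begin{equation}\label{divform}
\dv(B^2\nabla\psi)\ge(1-C\delta)(|\nabla\psi|^2+a^2)-C_\delta k^{-2}|\nabla A|^2.
\end{equation}
Let $\zeta$ be a smooth non-increasing function equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Let $\eta$ be a smooth non-decreasing function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put
\[\varphi=\zeta\Big(\frac a{\delta k}\Big)\eta\Big(\frac{sk}L\Big).\]
Then
\[\nabla\varphi=f_1(\nabla\psi-\nabla\log a)+f_2(\nabla\psi+\nabla\log s),\qquad0\le f_1,f_2\le C,\]
where $f_2$ vanishes off $S$ and $f_1$ vanishes unless $sa\ge\delta L/8$. For any vector $Y$ we have $-\langle B^2\nabla\psi,\nabla\psi+Y\rangle\le\frac14|BY|^2$. Therefore
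\[-\langle B^2\nabla\psi,\nabla\varphi\rangle\le Cs^{-2}1_S+C_\delta L^{-2}s^2|\nabla A|^2.\]
Also $k^{-1}\le2s/L$ on the support of $\varphi$. Test \eqref{divform} with $\varphi u^2$, and absorb the term $2\varphi u\langle B^2\nabla\psi,\nabla u\rangle$ using $\varphi|\nabla\psi|^2u^2$. This gives
\[(1-C\delta)\int\varphi a^2u^2\le\int|\nabla u|^2+C\int_Ss^{-2}u^2+C_\delta L^{-2}\mathcal R(u).\]
On $S$ we have $a_T^2\le T^2s^{-2}$. At points off $S$ where $\varphi<1$ we have $sa\ge\delta L/4$, so $a_T^2\le C_\delta L^{-2}s^2a^4$. Thus, with $C_0=CT^2$ and $U=C_0s^{-2}1_S$,
\begin{equation}\label{thin}
(1-C\delta)\int a_T^2u^2\le\int|\nabla u|^2+Uu^2+C_\delta L^{-2}\mathcal R(u).
\end{equation}
Fix $\delta$ so that $1-C\delta>\theta'$.

Suppose that the claim of Step 1 fails. Let $u$ minimize $\int|\nabla u|^2+Uu^2$ subject to $\|a_Tu\|=1$, with minimum $\mu<\theta'$. Then $-\Delta u=(\mu a_T^2-U)u$, so
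\[\|s\Delta u\|^2\le2T^2+2C_0\int Uu^2\le CT^2.\]
Since $a^2\le a_T^2+T^{-2}s^2a^4$, Lemma \ref{rellich} gives $\mathcal R(u)\le CT^2+CT^{-2}\mathcal R(u)$. For large $T$ this means $\mathcal R(u)\le CT^2$, independently of $L$. This contradicts \eqref{thin} when $L$ is large.

\emph{Step 2. For every $\varepsilon>0$ the following holds for all $T\ge T(\varepsilon,\theta)$. If $u\in W^{2,2}(\Sigma)$ satisfies $u\ge0$, $-\Delta u\le\theta a^2u$ and $\|au\|=1$, then $\int_{\{sa>T\}}a^2u^2\le\varepsilon$.}

Let $G=(-\Delta+C_1s^{-2})^{-1}$ and $\mathcal Kv=G(a^2v)$. Both operators preserve positivity. By \eqref{local},
\begin{equation}\label{contraction}
\|a\mathcal Kv\|^2\le\|\nabla\mathcal Kv\|^2+C_1\|s^{-1}\mathcal Kv\|^2\le\|av\|^2.
\end{equation}
Put $v_0=G(C_1s^{-2}u)$ and $v_j=\mathcal K^jv_0$. Then $u\le v_0+\theta\mathcal Ku$, and by iteration
\begin{equation}\label{series}
u\le v_0+\dots+v_{J-1}+\theta^J\mathcal K^Ju.
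\end{equation}
The difference $z=u-v_0$ equals $G(-\Delta u)$, so
\[\|az\|^2\le\|\nabla z\|^2+C_1\|z/s\|^2\le\|\nabla u\|^2\le1.\]
As $\Delta v_0=-C_1s^{-2}z$, Lemma \ref{rellich} gives $\mathcal R(v_0)\le C$. For $j\ge1$, \eqref{contraction} bounds $\|av_j\|$, $\|\nabla v_j\|$ and $\|v_j/s\|$, and
\[s\Delta v_j=C_1v_j/s-sa^2v_{j-1}.\]
Hence $\mathcal R(v_j)\le C+C\mathcal R(v_{j-1})$. By \eqref{series} and \eqref{contraction},
\[\|au\,1_{\{sa>T\}}\|\le T^{-1}\sum_{j<J}\mathcal R(v_j)^{1/2}+\theta^J\le C_JT^{-1}+\theta^J.\]
Choose first $J$ and then $T$.

\emph{Step 3.} Take $T$ large enough for Step 1 and for Step 2 with $\varepsilon=1-\theta/\theta'$. Let $U=C_0s^{-2}1_S$ be given by Step 1. Let $u\ge0$ minimize $\int|\nabla u|^2+Uu^2$ subject to $\|au\|=1$, and suppose that the minimum is less than $\theta$. Then $-\Delta u\le\theta a^2u$, so Step 2 gives $\theta'\int a_T^2u^2\ge\theta$. This contradicts Step 1.
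\end{proof}

\subsection*{Long annuli}
The integral of $s^{-n}$ over $S$ need not be bounded in terms of $m$, because $S$ may meet long annuli around clusters of points of $P$. We now remove these annuli from the error term. Fix $c_1\in(0,1]$ so that $\dv_\Sigma(x-z)^\top\ge n-\frac14$ whenever $|x-z|\le c_1$.

\begin{lemma}\label{necks}
There are at most $Cm$ disjoint stable annuli
\[\mathcal A_\alpha=\{t_\alpha<\rho_\alpha<t'_\alpha\}\subset\R^d,\qquad0\le t_\alpha<t_\alpha'\le c_1,\]
where $\rho_\alpha$ is the distance to a point of $P$, with the following properties. On $\mathcal A_\alpha$ we have $\rho_\alpha/2\le s\le\rho_\alpha$. If $\mathcal A'_\alpha=\{4t_\alpha<\rho_\alpha<t'_\alpha/4\}$, then $\Bad=\Sigma\setminus\bigcup\mathcal A'_\alpha$ is covered by at most $Cm$ Whitney balls. Moreover,
\begin{equation}\label{neckstab}
a^2\le-\Delta+Cs^{-2}1_\Bad+C.
\end{equation}
\end{lemma}

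\begin{proof}
Order $P=\{z_1,z_2,\dots\}$ so that $z_i$ is a point farthest from $\{z_1,\dots,z_{i-1}\}$. Let $d_i$ be that distance, with $d_1=\infty$. The $d_i$ are non-increasing. For each $t$, the points with $d_i>t$ are more than $t$ apart, and every point of $P$ is within $t$ of one of them.

Let $l$ be an integer with $2^{l+1}\le c_1$. Call $(j,l)$ \emph{regular} if the cluster $P\cap B(z_j,2^{l+3})$ is contained in $B(z_j,2^{l-1})$ and $z_j$ is its first point. On the corresponding shell $\{2^l\le|x-z_j|<2^{l+1}\}$ we have $\frac12|x-z_j|\le s\le|x-z_j|$. If two regular shells meet, each centre lies in the cluster of the other, so the shells coincide. Two clusters are either disjoint or nested, so there are at most $2|P|$ of them. A cluster determines $j$, and the values of $l$ for which it occurs form an interval. Hence the regular shells make up at most $2|P|$ disjoint annuli.

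Let $x\in\Sigma$ with $t=s(x)\le c_1/8$, and put $K=100$. Suppose that no $z_i$ with $t/K\le d_i\le Kt$ lies in $B(x,Kt)$. Each point of $P\cap B(x,Kt/4)$ is within $t/K$ of some $z_j$ with $d_j>t/K$, and then $d_j>Kt$. There is only one such $z_j$, and it precedes the other points of $P\cap B(x,Kt/4)$. It follows that $x$ lies in a regular shell centred at $z_j$. So a point of $\Sigma$ outside the regular shells either has $s>c_1/8$, or satisfies $s\ge d_i/K$ and $|x-z_i|\le K^2d_i$ for some $i\ge2$. Such points are covered by $C|P|$ Whitney balls.

Cut each of the annuli along concentric spheres into the least possible number of stable open annuli. A finite subdivision exists, because open subsets of $\Sigma$ of sufficiently small area are stable. By minimality, merging two consecutive pieces gives an unstable annulus. So there are at most $2|P|+2I$ pieces, and these are the $\mathcal A_\alpha$. Each set $\Sigma\cap\overline{\mathcal A_\alpha}\setminus\mathcal A'_\alpha$ is covered by $C$ Whitney balls. This proves the assertion about $\Bad$.

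Finally, choose a partition of unity $\varphi_0^2+\sum\varphi_\alpha^2=1$ with $\varphi_\alpha$ supported in $\mathcal A_\alpha$ and equal to $1$ on $\mathcal A'_\alpha$, and with the squared gradients summing to at most $Cs^{-2}1_\Bad$. Apply stability to $\varphi_\alpha u$ and \eqref{local} to $\varphi_0u$. The sum of these inequalities is \eqref{neckstab}.
\end{proof}

In the following Hardy inequality, it is essential that the coefficient of the gradient term does not depend on $f$.

\begin{lemma}\label{hardy}
Let $n\ge3$ and $0\le f\le1$. There is a bounded function $W\ge0$ with $\int W^{n/2}\le Cm\|f\|_*$ such that, for all $u$,
\[\int s^{-2}fu^2\le C\int|\nabla u|^2+\int Wu^2.\]
\end{lemma}

\begin{proof}
The function $s^{-2}f1_\Bad$ may be included in $W$, since $\int_\Bad s^{-n}f\le Cm\|f\|_*$. It remains to treat each $\Sigma'=\Sigma\cap\mathcal A'_\alpha$. Write $\rho=\rho_\alpha$ and $b=t'_\alpha/4$, and let $\Phi_t$ be the flow on $\Sigma$ of $\rho\nabla\rho$. Along the flow $\rho$ is non-decreasing and $\rho\circ\Phi_t\le e^t\rho$. Inside $\mathcal A_\alpha$ the flow expands area at least by the factor $e^{(n-1/4)t}$. In particular, for almost every $x\in\Sigma'$ there is a first time $\tau(x)$ at which $\rho=b$. The trajectory stays in $\mathcal A_\alpha$ up to time $\tau(x)+1$. By a change of variables, for every $h\ge0$,
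\begin{equation}\label{flow}
\int_{\Sigma'\cap\{t\le\tau+1\}}\rho^{-2}\,h\circ\Phi_t\le e^{-(n-9/4)t}\int_{\Sigma\cap\mathcal A_\alpha}\rho^{-2}h.
\end{equation}
Define $W_\alpha$ by
\[\int W_\alpha h=\int_{\Sigma'}f\rho^{-2}\int_\tau^{\tau+1}h\circ\Phi_t\,dt.\]
It is supported where $b\le\rho\le eb$, and \eqref{flow} gives $W_\alpha\le Cb^{-2}$. Summing over dyadic shells,
\[\int W_\alpha=\int_{\Sigma'}f\rho^{-2}\le C\|f\|_*b^{n-2}.\]
Hence $\int W_\alpha^{n/2}\le C\|f\|_*$.

For smooth $u$ and $\tau\le t\le\tau+1$ we have
\[|u|\le|u\circ\Phi_t|+\int_0^{\tau+1}(\rho|\nabla u|)\circ\Phi_{t'}\,dt'.\]
Square this, average over $t$, and integrate against $f\rho^{-2}$. Minkowski's inequality and \eqref{flow} with $h=\rho^2|\nabla u|^2$ give
\[\int_{\Sigma'}f\rho^{-2}u^2\le2\int W_\alpha u^2+C\int_{\Sigma\cap\mathcal A_\alpha}|\nabla u|^2.\]
The annuli are disjoint and there are at most $Cm$ of them, so we may sum over $\alpha$.
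\end{proof}

\begin{proposition}\label{spectral}
Let $n\ge3$. Then $|\Sigma|\le Cm$, and for each $\theta\in(0,1)$ there is a bounded function $W\ge0$ with
\[\theta a^2\le-\Delta+W,\qquad\int W^{n/2}\le Cm.\]
\end{proposition}

\begin{proof}
Fix $\theta_1\in(\theta,1)$, and let $S$ and $C_0$ be given by Proposition \ref{sheets} for $\theta_1$. Testing with $u=1$ and using \eqref{sum},
\[c|\Sigma|\le\int_Ss^{-2}\le C\int_{\{s<2\}}s^{n-2-d}\,dy\le C|P|.\]

We will glue Proposition \ref{sheets} to \eqref{neckstab} by a cut-off function that occupies boundedly many sheets. For a large constant $\mu$, let $g\ge0$ solve
\begin{equation}\label{g}
-\Delta g+\mu s^{-2}g=s^{-2}1_S.
\end{equation}
We claim that $\|g\|_*\le C$. Let $\tilde s$ be a regularized distance to $P$, so that $cs\le\tilde s\le Cs$ and $|D^j\tilde s|\le Cs^{1-j}$ for $j=1,2$ \cite[Chapter VI]{Stein}. Given $x\in\Sigma$, put
\[w(y)=\tilde s(y)^d\big(s(x)^2+|y-x|^2\big)^{-d}.\]
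Since $s(y)\le s(x)+|y-x|$, we have $|\Delta w|\le Cs^{-2}w$ on $\Sigma$. Fix $\mu$ to be twice this constant. Multiplying \eqref{g} by $w$ and using \eqref{sum},
\[\frac\mu2\int s^{-2}gw\le\int_Ss^{-2}w\le C\int_{\R^d}(s(x)+|y-x|)^{n-2-2d}\,dy\le Cs(x)^{n-2-d}.\]
On $B_x$ we have $s^{-2}w\ge cs(x)^{-2-d}$, and the claim follows.

Let $0<2\varepsilon_0<\varepsilon_1$ and put $f=g/(g+\varepsilon_0)$, so that $\|f\|_*\le C/\varepsilon_0$. Multiply \eqref{g} by $u^2/(g+\varepsilon_0)$, integrate by parts and apply Lemma \ref{hardy}:
\begin{equation}\label{log}
\begin{split}
\int\Big(\frac12|\nabla\log(g+\varepsilon_0)|^2+\frac{s^{-2}1_S}{g+\varepsilon_0}\Big)u^2&\le2\int|\nabla u|^2+\mu\int s^{-2}fu^2\\
&\le C_2\int|\nabla u|^2+\int W_1u^2.
\end{split}
\end{equation}
Here $C_2$ does not depend on $\varepsilon_0$, and $\int W_1^{n/2}\le Cm/\varepsilon_0$.

Let $\beta$ be equal to $0$ where $g\le\varepsilon_0$, equal to $\pi/2$ where $g\ge\varepsilon_1$, and affine in $\log(g+\varepsilon_0)$ in between. Then
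\[|\nabla\beta|\le\frac{2|\nabla\log(g+\varepsilon_0)|}{\log(\varepsilon_1/(2\varepsilon_0))},\qquad\cos^2\beta\le\frac{2\varepsilon_1}{g+\varepsilon_0},\qquad\sin^2\beta\le2f.\]
Apply \eqref{neckstab} to $u\sin\beta$ and Proposition \ref{sheets} to $u\cos\beta$, and add:
\[\theta_1\int a^2u^2\le\int|\nabla u|^2+\int\big(|\nabla\beta|^2+C_0s^{-2}1_S\cos^2\beta\big)u^2+C\int(s^{-2}f1_\Bad+1)u^2.\]
Choose first $\varepsilon_1$ and then $\varepsilon_0$ small. By \eqref{log}, the middle term is then at most
\[(\theta_1/\theta-1)\int|\nabla u|^2+\int W_1u^2.\]
The proposition follows with $W=W_1+C(s^{-2}f1_\Bad+1)$.
\end{proof}

\subsection*{Surfaces}
For $n=2$ we use the following result of Caniato \cite[Theorem 1.4]{Can}. Let $V$ be a smooth function on a closed connected oriented surface of genus $\gamma$, and let $J$ be the number of negative eigenvalues of $-\Delta-V$. Then for every integer $l\ge2$,
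\begin{equation}\label{caniato}
\int V\le4\pi(\gamma+l-1)+\frac Jl\int V_+.
\end{equation}
The first half of the next proof follows his treatment of minimal surfaces.

\begin{lemma}\label{surfaces}
If $n=2$, then $b_1(\Sigma)+\int a^2+|\Sigma|\le Cm$.
\end{lemma}

\begin{proof}
Let $\hat\Sigma$ be the preimage of $\Sigma$ in the orientation double cover of $M$. It is orientable. Fix a finite partition of unity $\sum\chi_i^2=1$ on the original $M$ with evenly covered supports, and let $\Lambda$ bound $\sum|\nabla\chi_i|^2$. On $\hat\Sigma$ we have $Q(u)+\Lambda\int u^2\ge\sum Q(\chi_iu)$, and each $\chi_iu$ splits into two functions on $\Sigma$. Hence, for $V=a^2+\Ric_M(N,N)-\Lambda$, the operator $-\Delta-V$ has at most $CI$ negative eigenvalues on $\hat\Sigma$.

On a component $\Sigma'$ of $\hat\Sigma$, apply \eqref{caniato} with $l=4J+2$. Since $V\ge-C$ and $|\Sigma'|\ge c$,
\[\tfrac34\int_{\Sigma'}V\le4\pi\gamma+C(J+|\Sigma'|).\]
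By the Gauss equation and Gauss--Bonnet, $\int_{\Sigma'}V\ge8\pi(\gamma-1)-C|\Sigma'|$. So both $\gamma$ and $\int_{\Sigma'}V$ are at most $C(J+|\Sigma'|)$. Summing over the components,
\begin{equation}\label{genus}
b_1(\Sigma)+\int a^2\le C(I+|\Sigma|).
\end{equation}

To bound the area, fix a small $\delta$. The function $v=\log\max\{k,2a/\delta\}$ is semiconvex on $\Sigma$. By \eqref{sim3} and Lemma \ref{twopoint} with $\sigma=0$,
\[\Delta v\ge-Ca^2+\tfrac12Hk\,1_{\{k>2a/\delta\}}\]
in the sense of distributions. Integrating, and using $k\le Ca^2$ elsewhere, we get $\int k\le C\int a^2$. The unit balls centred at $P_2$ cover $\Sigma$. So for $K\ge1$, Lemma \ref{volume} and \eqref{genus} give
\[|\Sigma|\le|\{k\le K\}|+K^{-1}\int k\le CK^{d-2}|P_2|+CK^{-1}(I+|\Sigma|).\]
Taking $K$ large yields $|\Sigma|\le Cm$.
\end{proof}

\subsection*{The index estimate}

\begin{theorem}\label{main}
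Let $M^{n+1}$ be a closed Riemannian manifold, $n\ge2$, and let $H_0>0$. There is $C=C(M,H_0)$ with the following property. If a closed embedded hypersurface $\Sigma$ bounds an open subset of $M$ and has constant mean curvature $H\ge H_0$ with respect to the inner normal, then
\[b_1(\Sigma)+H^n|\Sigma|\le C\,(1+\Index(\Sigma)).\]
\end{theorem}

\begin{proof}
In the dilated picture it suffices to show that $b_1(\Sigma)+|\Sigma|\le CI$. We first bound the left side by $Cm$. For $n=2$ this is Lemma \ref{surfaces}. For $n\ge3$, take $W$ from Proposition \ref{spectral} with $\theta=(1+\vartheta)/2$. If $\omega$ is a harmonic $1$-form, then Bochner's formula, \eqref{ricci} and Kato's inequality give
\[\int|\nabla\omega|^2\le\int(\vartheta a^2+C)|\omega|^2\le\frac\vartheta\theta\int|\nabla\omega|^2+\int(W+C)|\omega|^2.\]
Thus $\int|\nabla\omega|^2+|\omega|^2\le C\int(W+1)|\omega|^2$. By \eqref{clr}, $b_1(\Sigma)\le C\int(W+1)^{n/2}\le Cm$.

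It remains to prove that
\begin{equation}\label{count}
m\le CI.
\end{equation}
Recall that $m\le|P_2|+2I$. Choose $\lambda_0=\lambda_0(M)\ge1$ so that $\Ric_M\ge-\frac1{2n}$ after dilation by any $\lambda>\lambda_0$. If $\lambda\le\lambda_0$, the dilated $M$ has bounded diameter and $|P_2|\le C$.

If $\lambda>\lambda_0$, then $H=1$ and $a^2+\Ric_M(N,N)\ge\frac1{2n}$. In particular $Q(1)<0$, so $P_1\ne\emptyset$. For $t\ge1$, test \eqref{local1} with $u=\min\{1,(s_1/t-1)_+\}$. This gives
\[|\Sigma\cap\{s_1\ge2t\}|\le Ct^{-2}|\Sigma|\le Ct^{-2}m.\]
By \eqref{mono}, at most $Ct^{-2}m$ points of $P_2$ have $s_1\ge2t+1$. The others lie in at most $I$ balls of radius $2t+1$, so there are at most $Ct^dI$ of them. Hence $m\le Ct^dI+Ct^{-2}m$, and \eqref{count} follows by taking $t$ large.
\end{proof}

\section{Applications}

\subsection*{Total curvature and higher Betti numbers}

\begin{corollary}\label{total}
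In the setting of Theorem \ref{main}, let $n\le5$. Then, for every field $\mathbb F$,
\[\sum_{i=0}^n b_i(\Sigma;\mathbb F)+\int_\Sigma|A|^n\le C\,(1+\Index(\Sigma)).\]
For $3\le n\le5$ one also has $1+\Index(\Sigma)\le C\int_\Sigma|A|^n$.
\end{corollary}

\begin{proof}
In the dilated picture, the second fundamental form of $\Sigma$ in $\R^d$ has norm at most $Ca$. The Chern--Lashof inequality \cite{CL} therefore bounds the sum of the Betti numbers by $C\int a^n$. For $n=2$ we conclude by Lemma \ref{surfaces} and \eqref{count}.

Let $3\le n\le5$. As in \cite{SSY}, multiply \eqref{sim2} by $a^{n-4}$ and integrate. For $u=a^{(n-2)/2}$ and any $\varepsilon>0$ we get
\[\int|\nabla u|^2\le\Big(\frac{n(n-2)}{4(n-1)}+\varepsilon\Big)\int a^n+C_\varepsilon\int a^{n-1}.\]
The fraction is at most $15/16$. Proposition \ref{spectral} with $\theta=31/32$ then gives
\[\int a^n\le C\int Wa^{n-2}+C\int a^{n-1}.\]
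By Young's inequality and \eqref{count}, $\int a^n\le C\int W^{n/2}+C|\Sigma|\le CI$.

Conversely, if $Q(u)\le0$ then $\int|\nabla u|^2+u^2\le C\int a^2u^2$. So \eqref{clr} gives $\Index(\Sigma)\le C\int a^n$, and $\int a^n\ge c$ by \eqref{mono}.
\end{proof}

\subsection*{Hypersurfaces not assumed to bound}
In this subsection and the next, $M$ carries its original metric.

\begin{corollary}\label{nosep}
Suppose that $\Ric_M\ge-n\kappa$ with $\kappa\ge0$, and let $H_0>n\sqrt\kappa$. Then the conclusions of Theorem \ref{main} and Corollary \ref{total} hold for every closed connected embedded CMC hypersurface with mean curvature $H\ge H_0$ for some choice of normal. In particular, if $\Ric_M\ge0$ they hold for every $H_0>0$.
\end{corollary}

\begin{proof}
It suffices to show that $\Sigma$ separates $M$, since it then bounds the side to which its mean curvature vector points. Suppose not. Cutting $M$ along $\Sigma$ and gluing copies produces an infinite cyclic cover, which a lift $\Sigma_0$ of $\Sigma$ divides into two noncompact parts. On the side of the mean curvature vector there is a ray that minimizes the distance to $\Sigma_0$. Along it, the mean curvature $h$ of the parallel hypersurfaces satisfies $h'\ge h^2/n-n\kappa$ and $h(0)>n\sqrt\kappa$. So $h$ blows up in finite time, which is impossible along a minimizing ray.
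\end{proof}

\subsection*{The hypotheses}
The condition $H\ge H_0>0$ cannot be dropped. In a flat torus, the boundary of $j$ disjoint parallel slabs has $H=0$, index $0$ and $b_1=2jn$.

Embeddedness cannot be dropped either. Let $M$ be a closed hyperbolic $3$-manifold containing a closed two-sided totally geodesic surface. The equidistant surface at distance $t$ has $H=2\tanh t$ and $|A|^2+\Ric_M(N,N)=2\tanh^2t-2<0$. Its finite covers are immersed CMC surfaces of index $0$ and unbounded genus, and every $H\in(0,2)$ occurs.

The additive constant is needed as well. In a rectangular flat $3$-torus, an embedded round cylinder of radius $r$ about a closed geodesic of length less than $2\pi r$ has index $0$ and $b_1=2$.

Two questions remain beyond our argument. The first is whether Theorem \ref{main} holds for immersed hypersurfaces with large $H$ when $n\ge3$; Proposition \ref{sheets} has no evident substitute there. The second is whether Corollary \ref{total} holds for $n=6$, where the Betti numbers are controlled by \cite{AMM} under an area bound.

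\end{document}
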